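\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thmintro}{Theorem \ref{thm_main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\twisted}{S^2\widetilde{\times}S^2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large A short proof that Farey trisections are standard}\\[4pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aranda and Moeller proved that a genus three Farey diagram with at least two distinct slopes is handle slide equivalent to a standard trisection diagram. In this note we give a short and elementary proof of their theorem. One explicit motion of two points on a torus produces a reducing curve, and a parity argument identifies the genus two summand. The classification of genus two trisections is not needed.
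\end{abstract}

\tableofcontents

\section{Introduction}

Trisections were introduced by Gay and Kirby \cite{GK}, and they encode each closed oriented smooth 4-manifold by three systems of curves on a surface. Those of genus at most two are completely understood \cite{GK,MZ}. In genus three, Meier \cite{Meier} conjectured that the only irreducible manifolds to appear are the spun lens spaces and certain Gluck twists of them.

The Farey diagrams $D(x_1,x_2,x_3)$ are an infinite family of genus three diagrams. They are indexed by triples of slopes with $|d(x_i,x_j)|\le 1$, where $d(\frac pq,\frac rs)=ps-qr$ for reduced fractions. Three equal slopes give Meier's diagrams of spun lens spaces. The remaining cases were settled by Aranda and Moeller \cite[Theorem 7.2]{AM}, and the purpose of this note is to give a simpler proof of their result.

\begin{thmintro}
Let $x_1,x_2,x_3\in\mathbb{Q}\cup\{\frac10\}$ be slopes, not all equal, with $|d(x_i,x_j)|\le1$ for all $i,j$. Then $D(x_1,x_2,x_3)$ is handle slide equivalent to the standard diagram of $M\#S$ for some $M\in\{S^4,\CP,\CPbar\}$ and $S\in\{S^2\times S^2,\twisted\}$.
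\end{thmintro}

\subsection*{Earlier work}
The proof in \cite{AM} regards a Farey diagram as the result of surgery on a loop in a genus one trisection, and it has two steps. First, the loop is slid into a disk by an induction which rewrites a word in two letters, using several local moves for each letter removed \cite[Proposition 6.3 and Corollary 6.4]{AM}. This splits off a genus two summand. Second, the summand is recognized by means of the Meier--Zupan classification \cite{MZ}, which rests on the wave theorem of Homma, Ochiai and Takahashi \cite{HOT}.

Aranda and Zupan \cite{AZ} later showed that the manifolds described by a larger class of genus three diagrams, including the Farey diagrams, satisfy Meier's conjecture. Their tools include thin position, Dehn surgery and ideas from the genus two classification.

\subsection*{The new argument}
We take from \cite{AM} the description of the diagram and the plan of sliding the loop into a disk, and we replace both steps. The loop is a union of three arcs on a torus. In Section \ref{sec_loop} we shrink one of them, translating it as it shrinks so that one endpoint moves only vertically and the other only horizontally. If the first two slopes are horizontal and vertical, this motion does not disturb the first two systems of curves, and the diagram splits at once. In Section \ref{sec_two} we observe that the genus two summand depends only on a parity, and we exhibit a standard diagram for each of the two values. The definitions are in Section \ref{sec_diagrams}, and the two steps are combined in Section \ref{sec_proof}.

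\section{Diagrams}\label{sec_diagrams}

This section fixes our conventions and describes the Farey diagrams. Surfaces are oriented, curves and arcs are smooth and embedded, and $\{i,j,k\}=\{1,2,3\}$.

\subsection{Handle Slides and Standard Diagrams}

A \textbf{cut system} on a closed surface of genus $g$ is a set of $g$ disjoint curves with connected complement, and a \textbf{diagram} is an ordered triple of cut systems. Cut systems, or diagrams, are \textbf{slide equivalent} if they are related by isotopies and handle slides within each system. Diagrams are \textbf{equivalent} if we also allow orientation preserving diffeomorphisms. Diffeomorphisms carry slides to slides, so a diagram equivalent to $\mathcal D$ is slide equivalent to a diffeomorphic copy of $\mathcal D$.

\begin{remark}[Scars]\label{rem_scars}
Compress a surface along some of the curves of a cut system, and call the added disks scars. An isotopy of the remaining curves in the compressed surface, ending away from the scars, is a slide equivalence in the original surface. Indeed, each passage across a scar is a handle slide. This familiar fact (see \cite[Section 2]{AZ}) supplies almost all of our slides. It also shows that the connected sum of diagrams is well defined on equivalence classes, since compressing one summand along a cut system turns it into a disk.
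\end{remark}

Equivalent trisection diagrams describe diffeomorphic 4-manifolds \cite{GK}. The \textbf{standard diagrams} that concern us are the following ones and their connected sums \cite{GK,MSZ}.
\begin{enumerate}
\item Take three slopes on a torus, any two of which are equal or intersect once. If exactly two are equal, this is a diagram of $S^4$. If all are distinct, it is the diagram of $\CP$ or $\CPbar$, and reversing the orientation of the torus exchanges these two.
\item Take the double of a pair of pants with boundary curves $c_1,c_2,c_3$. Let $E_i$ be the double of the seam joining $c_j$ to $c_k$. The systems $\{c_i,E_i\}$ form the diagram of $S^2\times S^2$.
\item The diagram of $\twisted=\CP\#\CPbar$ is the connected sum of those of $\CP$ and $\CPbar$.
\end{enumerate}

\subsection{Farey Diagrams}

Let $T$ be a torus with three marked points $b_1,b_2,b_3$. Form $T_0$ by removing an infinitesimal disk at each $b_i$, that is, by replacing $b_i$ with its circle of directions $c_i$. An arc of $T$ between marked points then becomes a properly embedded arc, and an isotopy of it relative to its endpoints becomes an isotopy in which the ends may slide along the boundary. Gluing a pair of pants $P$ to $T_0$ along $c_1\cup c_2\cup c_3$ gives a genus three surface $\Sigma$.

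\begin{defn}
A \textbf{system of type $i$} is a set $\{c_i,A_i,X_i\}$ of disjoint curves in $\Sigma$ such that $A_i$ crosses each of $c_j$ and $c_k$ exactly once, and $X_i$ lies in $T_0$ and is essential in $T$. Its \textbf{shadow} $a_i$ is the arc $A_i\cap T_0$, viewed as an arc in $T$ from $b_j$ to $b_k$. Its \textbf{slope} is the slope of $X_i$ in $T$.
\end{defn}

Compressing $\Sigma$ along $c_i$ and $A_i$ yields a torus, namely the once-punctured torus $T-a_i$ capped off by a disk. Thus a system of type $i$ is a cut system, and its slope can also be read in this torus.

\begin{defn}\label{def_farey}
Measure slopes in a basis $\lambda,\mu$ of $H_1(T)$, where $\lambda$ is a curve passing through $b_1,b_2,b_3$. The \textbf{Farey diagram} $D(x_1,x_2,x_3)$ consists of systems of types $1,2,3$ with slopes $x_1,x_2,x_3$, whose shadows are the three arcs into which the marked points cut $\lambda$.
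\end{defn}

This is the description used in the proofs of \cite[Theorems 7.1 and 7.2]{AM}. The picture there also specifies how the curves $A_i$ run through $P$. Our proof works for every such choice.

\begin{defn}
A \textbf{pants diagram} is a genus two diagram with systems $\{c_i,A_i\}$, $i=1,2,3$, such that $c_1\cup c_2\cup c_3$ cuts the surface into two pairs of pants, each bounded by all three curves, and $A_i$ crosses each of $c_j$ and $c_k$ exactly once.
\end{defn}

\section{Shrinking the Loop}\label{sec_loop}

In this section we split a genus one summand off the diagram. The following lemma says that, to follow a system of type $i$ through handle slides, it is enough to keep track of either $a_i$ or $X_i$. Note that the isotopies in its statement may cross $b_i$.

\begin{lem}\label{lem_exchange}
Let $\{c_i,A,X\}$ be a system of type $i$ with shadow $a$. Let $a'\subset T-\{b_i\}$ be an arc from $b_j$ to $b_k$, and let $X'\subset T-(a'\cup\{b_i\})$ be a curve with the same slope as $X$. Suppose that either
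\begin{enumerate}
\item[(1)] $a$ is isotopic to $a'$ in $T$ relative to $\{b_j,b_k\}$, or
\item[(2)] $X$ is isotopic to $X'$ in $T-\{b_j,b_k\}$.
\end{enumerate}
Then $\{c_i,A,X\}$ is slide equivalent to a system $\{c_i,A',X'\}$ of type $i$ with shadow $a'$.
\end{lem}

\begin{proof}
Compress $\Sigma$ along $c_i$. The result is $T_i\cup R$, where $T_i$ is the torus with disks removed only at $b_j$ and $b_k$, and $R$ is an annulus. Every isotopy of $T_i$ extends over $R$.

In case (1), use such an isotopy to arrange that $a=a'$. Now $X$ and $X'$ have the same slope and lie in the once-punctured torus $T-a'$, so they are isotopic there.

In case (2), use such an isotopy to arrange that $X=X'$, and compress along this curve as well. This turns $T_i$ into an annulus with spanning arcs $a$ and $a'$. Any two spanning arcs are isotopic when their ends are free to move, and the isotopy again extends over $R$.

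By Remark \ref{rem_scars}, all of these isotopies are slide equivalences in $\Sigma$.
\end{proof}

\begin{prop}\label{prop_split}
Let $\mathcal D$ be a diagram on $\Sigma$ whose $i$-th system has type $i$, slope $x_i$ and shadow $a_i$. Suppose that $|d(x_1,x_2)|=1$ and that $a_1\cup a_2$ lies in a disk in $T$. Then $\mathcal D$ is slide equivalent to the connected sum of the genus one diagram $(T;x_1,x_2,x_3)$ and a pants diagram.
\end{prop}

\begin{proof}
Identify $T$ with $\R^2/\Z^2$, with coordinates $(u,v)$, so that $x_1$ is horizontal and $x_2$ is vertical. After changing this identification by an isotopy, we may assume that $a_1\cup a_2$ lies inside the square $Q=[-\frac13,\frac13]^2$ and that
\[ b_1=(0,\tfrac14),\qquad b_2=(\tfrac14,0),\qquad b_3=(\tfrac14,\tfrac14). \]
Let $Y_1=\{v=\frac12\}$ and $Y_2=\{u=\frac12\}$, and let $Y_3$ be a curve of slope $x_3$ which misses $Q$. By case (1) of Lemma \ref{lem_exchange}, with $a'=a$, we may assume that $X_1=Y_1$ and $X_2=Y_2$.

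\textbf{The motion.} Parametrize $a_3$ as $t\mapsto b_1+(u(t),v(t))$ for $0\le t\le1$, with $u(0)=v(0)=0$. For $0<s\le1$, define
\[ a^s=\big\{\big(u(t),\,v(t)-v(s)\big)\;:\;0\le t\le s\big\}\subset T; \]
see Figure \ref{fig_motion}. This is a translate of an initial segment of $a_3$, so it is an embedded arc. Its endpoints are
\[ b_1^s=(0,-v(s))\qquad\text{and}\qquad b_2^s=(u(s),0). \]
Since $a_3$ ends at $b_2$, we have $-v(1)\equiv\frac14 \pmod 1$, and so $a^1=a_3$. The key point is that $b_1^s$ stays on the circle $u=0$ and $b_2^s$ stays on the circle $v=0$. Hence $b_1^s$ never meets $Y_2$, the point $b_2^s$ never meets $Y_1$, and neither point meets $b_3$. Also $b_1^s\ne b_2^s$, because $a^s$ is embedded.

As $s\to0$ the arc $a^s$ shrinks to the origin. Fix $\eps>0$ such that $a^\eps$ lies inside $Q$ and misses $b_3$. By isotopy extension there is an isotopy $f_s$ of $T$, for $\eps\le s\le1$, with
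\[ f_1=\mathrm{id},\qquad f_s(b_1)=b_1^s,\qquad f_s(b_2)=b_2^s,\qquad f_s(b_3)=b_3. \]

\textbf{The slides.} Put $Q'=f_\eps^{-1}(Q)$, $X_i'=f_\eps^{-1}(Y_i)$ and $a_3'=f_\eps^{-1}(a^\eps)$. The curve $X_i'$ has slope $x_i$ and misses the disk $Q'$, while $a_3'$ and the three marked points lie inside $Q'$. For $i=1,2$, let $a_i'$ be any arc inside $Q'$ which joins $b_j$ to $b_k$ and misses $b_i$. As $s$ decreases from $1$ to $\eps$,
\begin{itemize}
\item $f_s^{-1}(Y_1)$ is an isotopy from $X_1$ to $X_1'$ in $T-\{b_2,b_3\}$,
\item $f_s^{-1}(Y_2)$ is an isotopy from $X_2$ to $X_2'$ in $T-\{b_1,b_3\}$, and
\item $f_s^{-1}(a^s)$ is an isotopy from $a_3$ to $a_3'$ relative to $\{b_1,b_2\}$.
\end{itemize}
So Lemma \ref{lem_exchange} applies to all three systems, and we can slide the $i$-th one to a system $\{c_i,A_i',X_i'\}$ with shadow $a_i'$.

Now $\partial Q'$ misses all nine curves. On one side of it lie the curves $X_i'$, which form the diagram $(T;x_1,x_2,x_3)$. The other side is $P\cup(Q'\cap T_0)$, and it contains the curves $c_i$ and $A_i'$. Capping off $\partial Q'$ turns $Q'\cap T_0$ into a pair of pants, so this side is a pants diagram.
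\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[gray!20] (-.333,-.333) rectangle (.333,.333);
\draw[gray] (-.7,0)--(2.7,0) (0,-2)--(0,.7);
\foreach \y in {.5,-.5,-1.5} \draw[red] (-.7,\y)--(2.7,\y);
\foreach \x in {-.5,.5,1.5,2.5} \draw[blue] (\x,-2)--(\x,.7);
\foreach \s in {1,.55,.1}{
  \draw[green!50!black,thick] (0,{-1.75*\s})--({2.25*\s},0);
  \fill (0,{-1.75*\s}) circle (.025);
  \fill ({2.25*\s},0) circle (.025);}
\fill (.25,.25) circle (.025);
\node at (.13,.21) {\scriptsize $b_3$};
\node at (-.19,.19) {\small $Q$};
\node at (.19,-.19) {\scriptsize $a^\eps$};
\node[left] at (0,-.96) {$b_1^s$};
\node[above] at (1.24,0) {$b_2^s$};
\node at (1.03,-.33) {$a^s$};
\node at (1.2,-1.02) {$a^1$};
\node[right,red] at (2.7,.5) {$Y_1$};
\node[above,blue] at (.5,.7) {$Y_2$};
\end{tikzpicture}
\caption{The arcs $a^s$ lifted to $\R^2$, in a case where $a_3$ is straight. The point $b_1^s$ crosses $Y_1$ but never $Y_2$, and $b_2^s$ crosses $Y_2$ but never $Y_1$.}
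\label{fig_motion}
\end{figure}

\section{The Genus Two Summand}\label{sec_two}

The next statement also follows from \cite{MZ}, but it has a direct proof. We borrow from \cite[Section 2.6]{MZbridge} the idea of obtaining a trisection diagram by lifting arcs on a sphere to a branched double cover.

\begin{prop}\label{prop_two}
Every pants diagram is equivalent to the standard diagram of $S^2\times S^2$ or to that of $\twisted$.
\end{prop}

\begin{proof}
\textbf{There are at most two equivalence classes.} After a diffeomorphism, the surface and the curves $c_i$ are those of the standard diagram $\{c_i,E_i\}$ of $S^2\times S^2$. Compressing along $c_i$ gives a torus in which $c_j$ and $c_k$ are parallel, and in which both $A_i$ and $E_i$ cross $c_j$ once. In this torus $A_i$ is therefore isotopic to the image of $E_i$ under $n_i$ right-handed Dehn twists about $c_j$, for some $n_i\in\Z$. By Remark \ref{rem_scars}, the vector $(n_1,n_2,n_3)$ determines the diagram up to slides.

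Twisting the whole diagram about $c_i$ fixes $n_i$ and adds $1$ to both $n_j$ and $n_k$. The vectors $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$ generate a subgroup of index two in $\Z^3$, which proves the claim.

\textbf{Both standard diagrams occur.} The standard diagram of $S^2\times S^2$ is a pants diagram. For the other one, draw the edges of a triangular prism on a sphere, symmetrically about the equator (Figure \ref{fig_prism}). Take the genus two double cover branched over the six vertices. Each edge lifts to a curve. Two such curves cross once if the edges share a vertex, and are disjoint otherwise. Three disjoint edges lift to three curves which cut the surface into two pairs of pants, because the cover is trivial over their complement.

Let $c_i$ be the lift of the $i$-th vertical edge, and let $A_i$ and $A_i'$ be the lifts of the top and bottom edges disjoint from it. The systems $\{c_i,A_i\}$ form a pants diagram. Since $c_i$, $A_i$ and $A_i'$ bound a pair of pants, sliding $c_i$ over $A_i$ changes the $i$-th system to $\{A_i',A_i\}$. The preimage of the equator now separates the surface into two punctured tori, one containing $A_1,A_2,A_3$ and the other containing $A_1',A_2',A_3'$. Within each triple any two curves cross once. Reflection in the equator lifts to an orientation reversing map exchanging $A_i$ and $A_i'$ for each $i$. Hence we have reached the standard diagram of $\CP\#\CPbar=\twisted$.

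The two standard diagrams are not equivalent, since the intersection form of $S^2\times S^2$ is even and that of $\twisted$ is odd. They therefore account for both classes.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \t/\col in {90/red,210/blue,330/green!50!black}{
  \draw[color=\col,thick] (\t:.5)--(\t:2.2);
  \draw[color=\col,thick] ({\t+120}:.5)--({\t+240}:.5);
  \draw[color=\col,thick] ({\t+120}:2.2)--({\t+240}:2.2);}
\foreach \t in {90,210,330}{
  \fill (\t:.5) circle (1.6pt);
  \fill (\t:2.2) circle (1.6pt);}
\draw[dashed] (0,0) circle (.82);
\node[red] at (.22,1.2) {\small $c_1$};
\node[red] at (0,-.5) {\small $A_1$};
\node[red] at (0,-1.38) {\small $A_1'$};
\end{tikzpicture}
\caption{The prism seen from above, with edges labeled by their lifts. Each color is one index $i$, and the equator is dashed.}
\label{fig_prism}
\end{figure}

\section{Proof of the Theorem}\label{sec_proof}

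\begin{thm}[Aranda--Moeller]\label{thm_main}
Let $x_1,x_2,x_3\in\mathbb{Q}\cup\{\frac10\}$ be slopes, not all equal, with $|d(x_i,x_j)|\le1$ for all $i,j$. Then $D(x_1,x_2,x_3)$ is handle slide equivalent to the standard diagram of $M\#S$ for some $M\in\{S^4,\CP,\CPbar\}$ and $S\in\{S^2\times S^2,\twisted\}$.
\end{thm}

\begin{proof}
After a cyclic relabeling we have $x_1\ne x_2$, so $|d(x_1,x_2)|=1$. The union $a_1\cup a_2$ is a subarc of $\lambda$, so it lies in a disk. By Proposition \ref{prop_split}, the diagram slides to the connected sum of $(T;x_1,x_2,x_3)$ and a pants diagram. The first summand is a standard diagram of $S^4$ if two of the slopes agree, and of $\CP$ or $\CPbar$ if they are all distinct. The second summand is standard by Proposition \ref{prop_two}.
\end{proof}

\begin{remark}[More general loops]
Proposition \ref{prop_split} places no condition on $a_3$. The conclusion of the theorem therefore still holds if $a_3$ is replaced by any embedded arc from $b_1$ to $b_2$ missing $b_3$, even one that crosses $a_1\cup a_2$.
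\end{remark}

\end{document}
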